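\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{pr}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\p}{\partial}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{Classification of dynamical boundary matrices\\ for abelian and non-abelian Toda lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All coordinate-dependent boundary matrices with an invertible upper right block are found for the quantum Toda lattice with sites in $GL(m)$, for every $m$ and every length. They depend on the first site only and are, up to a scalar factor, at most cubic in the spectral parameter. They lead to a non-abelian version of the $D_n$ and Inozemtsev lattices, which is proved to be completely integrable.
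\end{abstract}

\section{On a dynamical form of the reflection equation}

Let $P$ be the permutation in $V\otimes V$ and let $R(u)=u-P$. Subscripts $1,2$ label the two copies of $V$. Consider operator-valued matrices subject to the relation
\begin{equation}
R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v)\label{rtt}
\end{equation}
or to the reflection equation \cite{ch,sk} $\E(K)=0$, where
\begin{equation}
\E(K)=R(u-v)K_1(u)R(u+v)K_2(v)-K_2(v)R(u+v)K_1(u)R(u-v).\label{re}
\end{equation}
If both relations hold and the entries of $T$ commute with those of $K$, then
\begin{equation}
K'(u)=T(u)K(u)T^{-1}(-u)\label{skl}
\end{equation}
solves the reflection equation \cite{sk}.

Tsiganov \cite{ts} observed that $K'$ can also be a solution when $K$ depends on the coordinates entering $T$. Such a $K$ is called a {\it dynamical boundary matrix}. He gave a sufficient condition, which involves an unknown auxiliary matrix $S(u,v)$. For the $2\times2$ Toda $L$-operator he obtained three triangular families and left the general solution aside. Two of the families reproduce the operator solutions of \cite{kt}, which describe the $D_n$ lattice and its extension by Inozemtsev \cite{in}.

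These lattices were studied with particular $2\times2$ matrices in \cite{kjc,ku,acc}, and by means of higher symmetries in \cite{ah}. The recent spectral theory \cite{bdk} uses a numerical $2\times 2$ matrix $K$. The classifications known to us concern numerical solutions \cite{mrs,go}, a $2\times2$ ansatz of fixed degree \cite{kjc}, or a different, semi-dynamical equation \cite{ar}.

Here we replace the condition of \cite{ts} by a necessary and sufficient one and solve it in every rank. No ansatz in $u$ is made, and $K$ may depend on all the coordinates of the lattice. This is Proposition 2, the main result. Proposition 3 adds the degenerate $2\times 2$ solutions and so completes the one-site problem posed in \cite{ts}. Proposition 4 gives the resulting integrable lattices.

We shall use (\ref{re}) in the expanded form. With $W(u,v)=K(u)K(v)$,
\begin{align}
\E(K)={}&(u^2-v^2)[K_1(u),K_2(v)]-(u+v)\bigl(K_2(u)K_1(v)-K_2(v)K_1(u)\bigr)P\nonumber\\
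&-(u-v)\bigl(W_1(u,v)-W_2(v,u)\bigr)P+W_2(u,v)-W_2(v,u).\label{exp}
\end{align}
In particular, a numerical matrix $s'+uJ$ is a solution if $s'$ and $J^2$ are scalar \cite{mrs}.

From now on $V=\mathbb C^m\oplus\mathbb C^m$ and
\[
K=\mat abcd
\]
has $m\times m$ blocks. In relations between blocks, $P$ and $R$ act in $\mathbb C^m\otimes\mathbb C^m$. All functions are meromorphic in the coordinates and in $u\in\mathbb C$. Statements are local in the coordinates, near a generic point.

Let $X\in GL(m)$, $Y=X^{-1}$, and let $\p$ be the matrix with entries $\p_{ij}=\p/\p X_{ji}$. Products such as $\p X$ are operator products. The result of differentiating $\varphi$ is written $\p[\varphi]$, so that $d\varphi=\tr(\p[\varphi]\,dX)$. The non-abelian Toda lattice \cite{bm} has the $L$-operator
\begin{equation}
L(u)=\mat{u+X\p}{-X}{Y}{0}=\mat{u}{-X}{Y}{0}G^{-1},\qquad G=\mat10{\p}1,\label{L}
\end{equation}
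with the inverse
\[
L^{-1}(u)=\mat0X{-Y}{u+\p X}.
\]
For $m=1$ and $X=e^q$ this is the $L$-operator of \cite{ts} with $i\eta=1$.

A matrix with blocks $u+E$, $F$, $Y$, $\epsilon$, where $\epsilon$ is a number, satisfies (\ref{rtt}) under the following conditions (see \cite{bf,fp} for Lax matrices of this kind). The $E_{ij}$ obey the relations of $gl(m)$, the entries of $F$ commute, the entries of $Y$ commute, and
\begin{equation}
[E_{ij},F_{kl}]=\delta_{kj}F_{il},\quad [E_{ij},Y_{kl}]=-\delta_{il}Y_{kj},\quad [F_{ij},Y_{kl}]=-\epsilon\,\delta_{kj}\delta_{il}.\label{osc}
\end{equation}
This covers $L$, with $\epsilon=0$. The matrix $G^{-1}$ also satisfies (\ref{rtt}), because its entries commute and do not depend on $u$. For later use, the blocks of $\hat K=L(u)KL^{-1}(-u)$ are
\begin{equation}
\begin{gathered}
\hat a=\bigl(Xd-(u+X\p)b\bigr)Y,\qquad \hat c=-YbY,\qquad \hat d=Y\bigl(aX+b(\p X-u)\bigr),\\
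\hat b=\bigl((u+X\p)a-Xc\bigr)X+\bigl((u+X\p)b-Xd\bigr)(\p X-u).
\end{gathered}\label{hat}
\end{equation}

For a function $\varphi(X)$ and for $T=L$ or $T=G^{-1}$, formula (\ref{L}) gives
\begin{equation}
\varphi\,T=T(\varphi+\nabla\varphi),\qquad \nabla\varphi=\mat00{\p[\varphi]}0.\label{ex}
\end{equation}
Put $K_1^\bullet=K_1+\nabla_2K_1$ and $K_2^\bullet=K_2+\nabla_1K_2$. Let $\D(K)$ be the expression (\ref{re}) with $K_1,K_2$ replaced by $K_1^\bullet,K_2^\bullet$.

\begin{pr}
Let the entries of $K$ be functions of $X$, or differential operators in other variables with coefficients depending on $X$. Then, for $T=L$ and for $T=G^{-1}$,
\begin{equation}
\E\bigl(T(u)KT^{-1}(-u)\bigr)=T_2(v)T_1(u)\,\D(K)\,T_1^{-1}(-u)T_2^{-1}(-v).\label{id}
\end{equation}
Hence (\ref{skl}) solves the reflection equation if and only if $\D(K)=0$.
\end{pr}

To prove this, substitute (\ref{skl}) into (\ref{re}). In the first product use
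\[
T_1^{-1}(-u)R(u+v)T_2(v)=T_2(v)R(u+v)T_1^{-1}(-u),
\]
which follows from (\ref{rtt}). Then use $K_1T_2=T_2K_1^\bullet$ and $T_1^{-1}K_2=K_2^\bullet T_1^{-1}$, which follow from (\ref{ex}). Treat the second product in the same way, and move $R(u-v)$ inwards by (\ref{rtt}). This gives (\ref{id}).

The equation $\D(K)=0$ is a dynamical reflection equation (cf. \cite{km}) whose shifts lie in an abelian nilpotent subalgebra. We need three of its blocks. Let $\Pi$ project $V$ onto the first summand. Since $\Pi\nabla=0$ and $\Pi_1\Pi_2$ commutes with $R$,
\begin{align*}
\Pi_1\Pi_2\bigl(\D-\E\bigr)=(u+v)\,\Pi_1\Pi_2\bigl(&R(u-v)K_1(u)\nabla_1K_2(v)\\
&-K_2(v)\nabla_2K_1(u)R(u-v)\bigr).
\end{align*}
Let $\E^{ij,kl}$ be the block $(i,j)$ in the first space and $(k,l)$ in the second. Then $\D(K)=0$ implies
\begin{align}
\E^{12,12}(K)&=0,\label{bb}\\
\E^{12,11}(K)&=(u^2-v^2)\,b_2(v)\,\p_2[b_1(u)],\label{ba}\\
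\E^{11,11}(K)&=(u+v)\bigl(b_2(v)\,\p_2[a_1(u)]\,R(u-v)-R(u-v)\,b_1(u)\,\p_1[a_2(v)]\bigr).\label{aa}
\end{align}

\section{The Toda lattices}

Take $n$ sites $X^{(1)},\dots,X^{(n)}$. Put $T^{(j)}=L^{(j)}\cdots L^{(1)}$, $T^{(0)}=1$ and $T=T^{(n)}$. Let
\[
J=\mat{\lambda}{-\mu}{\kappa}{-\lambda'},\qquad J^2=r\in\mathbb C,
\]
be a constant $2m\times2m$ matrix, and define
\begin{equation}
\alpha=X\kappa+\lambda,\qquad \alpha'=\kappa X+\lambda',\qquad \beta=X\kappa X+\lambda X+X\lambda'+\mu.\label{ab}
\end{equation}
Equivalently,
\begin{equation}
\mat{\alpha}{-\beta}{\kappa}{-\alpha'}=\mat1X01J\mat1{-X}01.\label{JX}
\end{equation}
If $\det\beta\not\equiv0$ and $\sigma,\nu\in\mathbb C$, set
\begin{equation}
K_0(X,u)=\mat{u^2\alpha+\sigma}{u\beta}{u^3\kappa+u\beta^{-1}(2\sigma\alpha-\nu)}{u^2\alpha'+\sigma}.\label{K0}
\end{equation}

\begin{pr}
Let $m,n\ge1$, and let $K$ be a matrix function of $u$ and $X^{(1)},\dots,X^{(n)}$ with $\det b\not\equiv0$. The matrix $T(u)KT^{-1}(-u)$ solves the reflection equation if and only if $K$ depends only on $u$ and $X=X^{(1)}$ and
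\begin{equation}
K=f(u)\mat10{-\theta}1K_0(X,u)\mat10{\theta}1,\qquad \theta=\p[\psi],\label{gen}
\end{equation}
for some $J,\sigma,\nu$ as above and some scalar functions $f(u)\not\equiv0$ and $\psi(X)$.
\end{pr}

The factor $f$ is inessential, and $\psi$ only replaces $K'$ by $e^{-\psi}K'e^{\psi}$. We call the latter change a gauge transformation. Necessity is proved in the next three subsections and sufficiency in the fourth.

\subsection{\it Unitarity.}

We start with an argument from \cite{mr}. Put $v=-u$ in (\ref{exp}), written for $K'$. The matrices $W=K'(u)K'(-u)$ and $W'=K'(-u)K'(u)$ then satisfy
\[
2u(\delta_{kj}W_{il}-\delta_{il}W'_{kj})=\delta_{ij}(W-W')_{kl}.
\]
The cases $k=j\ne i$, $l=i\ne j$ and $i=j\ne k=l$ show that $W=W'=\rho(u)\cdot1$ for some differential operator $\rho(u)=\rho(-u)$.

Therefore $T(u)K(u)K(-u)=\rho\,T(u)$. The entries of $T$ have order at most $n$, and some have order exactly $n$. So $\rho$ is a function, and by (\ref{ex})
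\[
K(u)K(-u)=\rho+\sum_{j=1}^n\bigl(T^{(j-1)}\bigr)^{-1}\bigl(\nabla^{(j)}\rho\bigr)T^{(j-1)}.
\]
The $j$-th term has order exactly $2j-2$ unless $\p^{(j)}[\rho]=0$, as the symbol of its lower left block shows. The left side has order zero. Hence only the first term survives, and
\begin{equation}
K(u)K(-u)=K(-u)K(u)=\rho+\nabla^{(1)}\rho,\qquad [K(u),\nabla^{(1)}\rho]=0.\label{un0}
\end{equation}
The upper left block of the commutator is $b\,\p^{(1)}[\rho]$. Since $b$ is invertible,
\begin{equation}
K(u)K(-u)=\rho(u)\quad\mbox{is an even function of $u$ alone.}\label{un}
\end{equation}

\subsection{\it Reduction to the first site.}

Suppose that the last site on which $K$ depends has number $k\ge2$. In this subsection $X,\p,L$ refer to the site $k-1$. Put
\[
\check K=T^{(k-2)}(u)\,K\,T^{(k-2)}(-u)^{-1},\qquad \hat K=L(u)\check KL^{-1}(-u).
\]
By Proposition 1 the sites after $k$ can be removed, and $\hat K$ satisfies (\ref{bb})--(\ref{aa}) with derivatives taken in $X^{(k)}$.

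Here {\it order} means order in $\p$, and symbols are obtained by replacing $\p$ with a matrix $\xi$ of commuting variables. The entries of $\check K$ have order zero. They are differential operators at the first $k-2$ sites. As such an operator, $\check b$ has a principal symbol which is a product of $b$ and generically invertible matrices. So $\check b$ is not a zero divisor. By (\ref{hat}), $\hat b$ has order two and symbol $X\xi\check b\,\xi X$, while $\hat a$ and $\hat d$ have order at most one.

Apply (\ref{id}) at the site $k-1$, noting that $\D(\check K)$ has order zero. The blocks $\E^{12,12}$, $\E^{12,11}$, $\E^{11,11}$ of $\E(\hat K)$ have orders at most $4,3,2$. Their symbols of these orders are all equal to $\D^{12,12}(\check K)$ multiplied on both sides by generically invertible matrices. The first block vanishes by (\ref{bb}), so all three symbols vanish:
\begin{equation}
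\operatorname{ord}\E^{12,11}(\hat K)\le2,\qquad \operatorname{ord}\E^{11,11}(\hat K)\le1.\label{ord}
\end{equation}

Let $\delta$ be the derivative with respect to one entry of $X^{(k)}$. By (\ref{ba}) and (\ref{ord}), $\chi=\delta\hat b$ has order zero. In (\ref{hat}) the terms of order two give $\delta\check b=0$. The terms of order one then give $\xi\,\delta\check a=\delta\check d\,\xi$ for all $\xi$. Hence $\delta\check a=\delta\check d=\varphi\cdot1$ with a single operator $\varphi(u)$ of order zero, and (\ref{hat}) becomes
\begin{equation}
\delta\hat K=\mat{\varphi}{\chi}0{\varphi}.\label{dK}
\end{equation}

The operators $\varphi$ for the different entries of $X^{(k)}$ form an $m\times m$ matrix $\Phi$, arranged like $\p^{(k)}$. Put
\[
M=X\xi\check b(u)\xi X\Phi(v),\qquad M'=X\xi\check b(v)\xi X\Phi(u).
\]
By (\ref{ord}), the terms of order two in (\ref{aa}) give $R(u-v)M_1=M'_2R(u-v)$. In components this reads
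\[
(u-v)(M_{ij}\delta_{pq}-\delta_{ij}M'_{pq})=\delta_{iq}(M-M')_{pj}.
\]
Summing over $p=j$ gives $(u-v)(M-M')=\tr(M-M')\cdot1$, whence $M=M'$. As $\xi$ is arbitrary,
\begin{equation}
\check b(u)\varphi(v)=\check b(v)\varphi(u).\label{bf}
\end{equation}

Now apply $\delta$ to $\hat K(u)\hat K(-u)=\rho(u)$ and use (\ref{dK}). The terms of order two in the upper right block give $\varphi(u)\check b(-u)+\check b(u)\varphi(-u)=0$. Together with (\ref{bf}), this says that $\varphi(u)$ anticommutes with every entry of $\check b(-u)$. Two non-zero scalar differential operators cannot anticommute, because their principal symbols commute. So $\varphi=0$.

The upper left block now gives $\chi(u)\hat c(-u)=0$, so $\chi=0$. Thus $\delta\hat K=0$ and $\delta K=0$, contrary to the choice of $k$. Hence $K$ depends on the first site only.

\subsection{\it Solution of the dynamical equation.}

We now have $K=K(X,u)$ and $\D(K)=0$. The entries of $K$ commute, so (\ref{bb}) reads $b(u)\otimes b(v)=b(v)\otimes b(u)$. Hence $b=f(X,u)\beta(X)$ with a scalar $f$, and we may assume $f(X,u_*)=1$ at some point $u_*$. Put $\bar a=a/f$ and $\bar d=d/f$. By (\ref{exp}), equation (\ref{ba}) becomes
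\begin{align*}
(u^2-v^2)\frac{\beta_2\,\p_2[b_1(u)]}{f(u)}={}&(u+v)\bigl(\bar a(u)-\bar a(v)\bigr)_1\beta_2P\\
&+(u-v)\bigl(\bar a(v)\beta+\beta\bar d(u)\bigr)_2P.
\end{align*}
At $v=-u$ this gives $\beta\bar d(u)=-\bar a(-u)\beta$. Therefore
\begin{equation}
\frac{\beta_2\,\p_2[b_1(u)]}{f(u)}=\left[\frac{(\bar a(u)-\bar a(v))_1}{u-v}+\frac{(\bar a(v)-\bar a(-u))_2}{u+v}\right]\beta_2P.\label{sep}
\end{equation}

The bracket cannot depend on $v$. Its trace over the second space shows that the traceless part of $\bar a(v)$ is affine in $v$. Its full trace shows that $v\tr\bar a(v)$ is a polynomial of degree at most two. So
\[
v\,\bar a(v)=v^2\alpha(X)+v\,\alpha^\circ(X)+\sigma(X)
\]
with a scalar $\sigma$, and the bracket equals $\alpha_1+\alpha_2$. By (\ref{sep}), $\p[\log f]$ is then independent of $u$. It vanishes at $u_*$, so $f=f(u)$.

Multiply $K$ by $u/f(u)$ and put $\alpha'=\beta^{-1}\alpha\beta$. We have obtained
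\begin{equation}
b=u\beta,\qquad a=u^2\alpha+u\alpha^\circ+\sigma,\qquad d(u)=\beta^{-1}a(-u)\beta,\label{abd}
\end{equation}
together with
\begin{equation}
\beta_2\,\p_2[\beta_1]=(\alpha_1+\alpha_2)P\beta_1,\quad\mbox{that is,}\quad d\beta=\alpha\,dX+dX\,\alpha'.\label{db}
\end{equation}

By Proposition 1, $G^{-1}KG$ solves the ordinary reflection equation. Its upper blocks are $A(u)$ and $u\beta$, where
\[
A(u)=u^2\alpha+uN+\sigma,\qquad N=\beta(\p+\theta),\qquad \theta=\beta^{-1}\alpha^\circ.
\]
By (\ref{un}), its lower left block $C$ satisfies $v\beta C(v)=A(-v)A(v)-\rho(v)$. Put $e(v)=(\rho(v)-\sigma^2)/v$. Then $w(u,v)=A(u)A(v)+u\beta C(v)$ equals
\[
w(u,v)=(u+v)\bigl(u\alpha A(v)+\sigma(v\alpha+N)\bigr)+\sigma^2-u\,e(v).
\]
The block $(11,11)$ of (\ref{exp}) is
\begin{align}
(u^2-v^2)[A_1(u),A_2(v)]={}&(u+v)\bigl(A_2(u)A_1(v)-A_2(v)A_1(u)\bigr)P\nonumber\\
&+(u-v)\bigl(w_1(u,v)-w_2(v,u)\bigr)P\nonumber\\
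&-w_2(u,v)+w_2(v,u).\label{AA}
\end{align}
The terms containing $e$ add up to $(ue(v)-ve(u))(1-(u-v)P)$. All other terms are polynomials of degree at most four in $v$. So $(1-u+v)\,e(v)$ is such a polynomial for every generic $u$. Hence $e$ is a polynomial of degree at most three, and it is odd. This means that
\[
\rho(v)=rv^4+\nu v^2+\sigma^2,
\]
and $r,\nu,\sigma$ are constants by (\ref{un}).

Put $\gamma=\alpha^2-r$. The terms with $\sigma$ and $\nu$ cancel in (\ref{AA}). Division by $uv(u^2-v^2)$ leaves
\begin{align*}
&u[\alpha_1,N_2]+v[N_1,\alpha_2]+[N_1,N_2]\\
&\qquad=(\alpha_2N_1-N_2\alpha_1+\alpha_1N_1-\alpha_2N_2+v\gamma_1-u\gamma_2)P+\gamma_2.
\end{align*}
Comparing coefficients, we find
\begin{equation}
[N_1,\alpha_2]=\gamma_1P,\qquad [N_1,N_2]=(\alpha_1+\alpha_2)(N_1-N_2)P.\label{NN}
\end{equation}

On the other hand, (\ref{db}) gives
\[
[N_1,N_2]=\beta_1\beta_2[\p_1+\theta_1,\p_2+\theta_2]+(\alpha_1+\alpha_2)(N_1-N_2)P.
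\]
So the entries of $\p+\theta$ commute, and $\theta=\p[\psi]$. A gauge transformation makes $\alpha^\circ=0$. The block $c(u)=\beta^{-1}(a(-u)a(u)-\rho(u))/u$ is fixed by (\ref{un}). With (\ref{abd}) this gives (\ref{K0}), where $\kappa=\beta^{-1}\gamma$.

It remains to find the dependence on $X$. By their definitions,
\begin{equation}
\alpha\beta=\beta\alpha',\quad \kappa\alpha=\alpha'\kappa,\quad \beta\kappa=\alpha^2-r,\quad \kappa\beta=\alpha'^2-r.\label{alg}
\end{equation}
The first relation in (\ref{NN}) says that $d\alpha=dX\,\kappa$. Differentiating the third and the first relations in (\ref{alg}) and using (\ref{db}), we get
\[
\beta\,d\kappa=dX(\kappa\alpha-\alpha'\kappa)=0,\qquad \beta\,d\alpha'=dX(\kappa\beta-\alpha'^2)+\alpha^2dX=\beta\kappa\,dX.
\]
So $\kappa$ is constant, and integration gives (\ref{ab}). Finally, (\ref{alg}) says that the square of the matrix (\ref{JX}) is $r$. Necessity is proved.

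\subsection{\it Polynomial dynamical matrices.}

For $s,s'\in\mathbb C$ put
\[
g(u)=\mat1X0{u-s},\qquad K_{s,s'}=(u+s)\,g(u)(s'+uJ)g^{-1}(-u).
\]
By (\ref{JX}),
\begin{equation}
K_{s,s'}=\mat{(u+s)(u\alpha+s')}{u\beta}{u(u^2-s^2)\kappa}{(u-s)(u\alpha'-s')}.\label{pol}
\end{equation}
Let $\pi=X\p X+sX$. Then
\begin{equation}
L(u)g(u)=\mat{u-s+\pi Y}{\pi}{Y}{1}=\mat1{\pi}01\mat{u-s}001\mat10Y1.\label{dst}
\end{equation}
In the variable $Y$ we have $\pi=-\p_Y+(s+m)Y^{-1}$, which is conjugate to $-\p_Y$ by a power of $\det Y$. So (\ref{osc}) holds with $\epsilon=1$, and $Lg$ satisfies (\ref{rtt}). It is the oscillator Lax matrix of \cite{bf}. Sklyanin's theorem, applied to $Lg$ and $s'+uJ$, now shows that $\D(K_{s,s'})=0$.

For this solution $\rho=(u^2-s^2)(ru^2-s'^2)$. By the previous subsection it is gauge equivalent to $K_0$ with the same $J$ and with
\[
\sigma=ss',\qquad \nu=-rs^2-s'^2.
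\]
For every $r$ these pairs $(\sigma,\nu)$ are dense in $\mathbb C^2$. Since $\D(K_0)$ is polynomial in $\sigma$ and $\nu$, it vanishes for all of them. The remaining sites are added by Sklyanin's theorem. This completes the proof of Proposition 2.

\subsection{\it The abelian lattice.}

For $m=1$ the only case left out of Proposition 2 is $b\equiv0$. Write $x=X=e^q$.

\begin{pr}
For $m=n=1$ the dynamical boundary matrices with $b\equiv0$ are
\begin{equation}
f(u)\mat{\sigma+u}0{u\gamma(x)}{\sigma-u},\qquad \mat a0{a_x+u\gamma(x)a}a,\qquad \mat00c0,\label{tri}
\end{equation}
where $\sigma\in\mathbb C$ and the functions $f(u)$, $\gamma(x)$, $a(x,u)$, $c(x,u)$ are arbitrary.
\end{pr}

Indeed, $G^{-1}KG$ is lower triangular, with diagonal entries $a,d$ and third entry $C=c-a_x+(d-a)\p$. Two components of (\ref{exp}) give $[C(u),C(v)]=0$ and
\begin{align}
(u^2-v^2)[C(u),a(v)]={}&(u+v)\bigl(a(u)C(v)-a(v)C(u)\bigr)\nonumber\\
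&+(u-v)\bigl(C(u)a(v)+d(u)C(v)\bigr).\label{CA}
\end{align}
If $a\equiv d$, then (\ref{CA}) reads $u\,a(u)C(v)=v\,a(v)C(u)$. This gives the last two families. For them $G^{-1}KG$ is a numerical solution at each $x$, so they are solutions.

If $a\not\equiv d$, the first order operators $C(u)$ commute, so they are proportional up to additive constants. After a factor $f(u)$ is removed, $d-a=-2u\tau(x)$. The coefficient of $\p$ in (\ref{CA}) gives $a=\sigma(x)+u\tau(x)$. By (\ref{un0}), $\sigma^2-u^2\tau^2$ does not depend on $x$, so $\sigma$ and $\tau$ are constants. Now (\ref{CA}) reads $uC(v)=vC(u)$. This gives the first family, which is gauge equivalent to a constant diagonal solution. The proposition is proved.

Let us compare with \cite{ts}. The lower triangular solution found there is the first matrix in (\ref{tri}) with $\sigma=0$. Its arbitrary function is therefore a gauge. The upper triangular solution $K_{gD}$ is (\ref{pol}) with $\kappa=0$ and $\lambda=\lambda'=1$:
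\[
\mat{(u+s)(u+s')}{u(2e^q+\mu)}0{(u-s)(u-s')}.
\]
The case $s=s'=0$ is $uK_D$. In \cite{ts} the coefficient of $e^q$ is first left free and later fixed in order to remove a constraint. By (\ref{db}), the value $2$ is already forced by the reflection equation.

The solutions with $\kappa\ne0$ do not occur in \cite{ts}. No gauge transformation makes them triangular, since it does not change the term $u^3\kappa$. They have the form of the operator matrices of \cite{kt,ku} with the momentum set to zero.

\section{Non-abelian lattices of $D_n$ type}

Put $Y^{(j)}=(X^{(j)})^{-1}$. Introduce the Laplacian and a matrix analogue of the Jacobi operator,
\[
\Delta(X)=\tr\Bigl(X\p+\frac m2\Bigr)^2,\qquad \mathcal J_\pm(X)=\tr\Bigl[\Bigl(X\p+\frac m2+s_\pm\Bigr)^2-r_\pm\p^2-2s'_\pm\p\Bigr],
\]
where $\p$ differentiates with respect to the indicated argument.

\begin{pr}
For $m\ge1$, $n\ge2$ and all complex $r_\pm,s_\pm,s'_\pm$, the hamiltonian
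\begin{equation}
H=\mathcal J_-(Y^{(1)})+\sum_{j=2}^{n-1}\Delta(X^{(j)})+\mathcal J_+(X^{(n)})+2\sum_{j=1}^{n-1}\tr X^{(j+1)}Y^{(j)}\label{H}
\end{equation}
is completely integrable. That is, it belongs to a commutative algebra of differential operators which contains $nm^2$ operators with algebraically independent principal symbols.
\end{pr}

For $m=1$ and $r_\pm=1$, put $Y^{(1)}=\cosh q_1$, $X^{(n)}=\cosh q_n$, and $X^{(j)}=e^{q_j}$ at the other sites. After conjugation by a function, (\ref{H}) becomes Inozemtsev's hamiltonian \cite{in,ku}. The sign of the interaction can be reversed by $X^{(j)}\to(-1)^jX^{(j)}$. The choice $r_\pm=0$ gives a boundary of $BC_n$ type at the corresponding end. For $m>1$ we have not met the system (\ref{H}) in the literature. The proof takes three steps.

\subsection{\it The hamiltonian.}

In (\ref{pol}) take $\lambda=\lambda'=0$, $\mu=1$ and $\kappa=-r$. Every $J$ with invertible $\mu$ is conjugate to this one by a constant lower block triangular matrix. By (\ref{dst}), such a conjugation amounts to an affine change of $Y$ and a constant block diagonal similarity.

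Conjugate by a power of $\det Y$ so that $\pi=-\p_Y$. Then $-L(u)K_{s,s'}L^{-1}(-u)$ becomes
\begin{equation}
U^{(1)}=\mat1\pi01\mat{(u-s)(uY+s')}{u(u^2-s^2)}{u(Y^2-r)}{(u+s)(uY-s')}\mat1{-\pi}01.\label{U1}
\end{equation}
Take $Y=Y^{(1)}$ and the parameters $r_-,s_-,s'_-$, and put
\[
U^{(j)}(u)=-L^{(j)}(u)U^{(j-1)}(u)L^{(j)}(-u)^{-1},\qquad U^-=U^{(n-1)}.
\]
Let $U^+$ be (\ref{U1}) with $Y=(X^{(n)})^t$ and the parameters $r_+,s_+,s'_+$. Both $U^\pm$ solve the reflection equation, and the entries of one commute with those of the other. Define
\[
\tau_1(u)=\langle U^+(m-u),U^-(u)\rangle,\qquad \langle\Phi,\Psi\rangle=\sum_{i,j}\Phi_{ij}\Psi_{ij}.
\]

By (\ref{hat}) and induction, the blocks of $U^{(j)}$ have the expansions
\[
B=u^{2j+1}\Bigl(1+\frac Qu+\frac S{u^2}+\dots\Bigr),\quad A,D=u^{2j}Y^{(j)}+\dots,\quad C=O(u^{2j-1}).
\]
Put $I=\frac12\tr Q^2-\tr S$. For any matrix variable, the entries of $\ell=X\p$ commute with those of $\ell'=\p X$, and $\frac12\tr(\ell^2+\ell'^2)=\Delta+m^3/4$. For $j=1$,
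\[
Q=\pi Y-Y\pi,\qquad S=-s^2+s(\pi Y+Y\pi)-2s'\pi-\pi(Y^2-r)\pi,
\]
and hence $I=\mathcal J_-(Y^{(1)})+{\rm const}$. When the site $X=X^{(j+1)}$ is added,
\[
Q\to Q+\ell-\ell',\qquad S\to S+\ell Q-Q\ell'-\ell\ell'-XY^{(j)}-Y^{(j)}X.
\]
So $I$ increases by $\Delta(X)+2\tr XY^{(j)}+{\rm const}$.

The operator $\mathcal J_+$ is invariant under transposition of its argument. Therefore, up to a constant, the coefficient of $u^{-2}$ in $\tau_1(u)/\bigl((m-u)^3u^{2n-1}\bigr)$ is
\begin{equation}
\tr S^++\tr S^--\langle Q^+,Q^-\rangle-2\tr X^{(n)}Y^{(n-1)}=\tfrac12\tr\Q^2-H+{\rm const},\label{tH}
\end{equation}
where $\Q=Q^--(Q^+)^t$. Up to a constant scalar matrix, $\Q$ is the matrix of generators of the simultaneous conjugation of all $X^{(j)}$ by $GL(m)$.

\subsection{\it Commuting transfer matrices.}

Further integrals come from the standard fusion procedure \cite{ch,mn,ad}. We include the argument, since both ends of the lattice are operator-valued.

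The generators of the hyperoctahedral group act on tuples $(w_1,\dots,w_p)$ by $w_1\to-w_1$ and by $w_i\leftrightarrow w_{i+1}$. Given a solution $U$, attach to them the operators $U_1(-w_1)$ and $\check R_i(w_i-w_{i+1})$ in $V^{\otimes p}$, where $\check R_i(w)=wP_{i,i+1}-1$. The Yang--Baxter and reflection equations are the braid relations. So the product along a reduced word depends only on the group element and the initial tuple.

Let $[u]_k=(u+\varepsilon_1,\dots,u+\varepsilon_k)$ with $\varepsilon_i=i-\frac{k+1}2$. Let $U^{[k]}(u)$ be the operator of the element that reverses and negates the string $[-u]_k$. The element that interchanges two strings $[u]_k$ and $[v]_l$ gives a permutation times
\[
R^{kl}(w)=\prod_{i=1,\dots,k}\ \prod_{j=l,\dots,1}R_{ij'}(w+\varepsilon_i-\varepsilon'_j),\qquad w=u-v,
\]
where primes refer to the second string. Both elements conjugate a simple transposition inside a string into another one, with the lengths adding. So their operators intertwine the corresponding $\check R_i(-1)=-1-P_{i,i+1}$ and preserve antisymmetry in each string. We restrict them to $\Lambda^kV$ and $\Lambda^kV\otimes\Lambda^lV$.

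Write $\mathsf R$ for the restriction of $R^{kl}$. It satisfies
\begin{equation}
\mathsf R=\mathsf R^t=R^{lk}_{21},\qquad \mathsf R(w)\mathsf R(-w)\propto1,\qquad \mathsf R^{t_1}(w)\mathsf R^{t_1}(2m-w)\propto1,\label{Rp}
\end{equation}
with non-zero scalar factors. Here $\mathsf R=\mathsf R^t$ holds because $\Lambda^kV\otimes\Lambda^lV$ is multiplicity free, so that $\mathsf R$ is a combination of real orthogonal projectors. The other relations follow factor by factor from those for $R$. In doing so one reverses the order of the spaces in both strings. This changes the signs of all $\varepsilon_i,\varepsilon'_j$ and acts as $\pm1$ on the exterior powers.

The tuple $([-v]_l,[-u]_k)$ can be taken to $([v]_l,[u]_k)$ by alternating reflections and interchanges of strings in two ways. Both words are reduced, since no reflecting hyperplane is crossed twice. Hence
\begin{equation}
\mathsf R(u-v)U^{[k]}_1(u)\mathsf R(u+v)U^{[l]}_2(v)=U^{[l]}_2(v)\mathsf R(u+v)U^{[k]}_1(u)\mathsf R(u-v).\label{fre}
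\end{equation}

Define $\tau_k(u)=\langle U^{+[k]}(m-u),U^{-[k]}(u)\rangle$. We now repeat the argument of \cite{sk}, omitting the labels and arguments of $U^\pm$. By the first and last relations in (\ref{Rp}), the pairings
\begin{gather*}
\langle U^+_1\mathsf R(2m-u-v)U^+_2,\ U^-_1\mathsf R(u+v)U^-_2\rangle,\\
\langle U^+_2\mathsf R(2m-u-v)U^+_1,\ U^-_2\mathsf R(u+v)U^-_1\rangle
\end{gather*}
equal $\tau_k(u)\tau_l(v)$ and $\tau_l(v)\tau_k(u)$, multiplied by the same scalar. By (\ref{fre}), the second pair of matrices is obtained from the first by conjugation with $\mathsf R(v-u)$ and $\mathsf R(u-v)$. This preserves the pairing, because $\mathsf R(v-u)^t\,\mathsf R(u-v)\propto1$. So $[\tau_k(u),\tau_l(v)]=0$.

All $\tau_k$ are invariant under simultaneous conjugation of the $X^{(j)}$, so they commute with the entries of $\Q$. Let $\Q_{[j]}$ be the upper left $j\times j$ corner of $\Q$. The Gelfand--Tsetlin elements $\tr\Q_{[j]}^i$, $1\le i\le j\le m$, commute with one another. Together with the coefficients of $\tau_1,\dots,\tau_m$ they generate a commutative algebra. It contains $H$ by (\ref{tH}).

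\subsection{\it Independence of the integrals.}

We count independent symbols, as was done for Bethe subalgebras in \cite{no}. Give degree one to $u$ and to each derivative. The part of $U^\pm$ of top degree then lies in the block $B$. For (\ref{U1}) it equals
\[
u\bigl((u+\pi Y)(u-Y\pi)+r\pi^2\bigr).
\]
Each new site multiplies it by $u+\ell$ on the left and by $u-\ell'$ on the right. The scaling $Y\to Y/\epsilon$, $\pi\to\epsilon\pi$ replaces $r$ by $\epsilon^2r$ and fixes $\Q$. Independence is an open condition, so it suffices to consider $r_\pm=0$.

In $U^{[k]}$ every factor $\check R$ has top part $2uP$. So, up to a non-zero constant and a power of $u$, the top part of $\tau_k$ is $\tr\Lambda^k\B(u)$, where
\begin{equation}
\B(u)=-u^{-2}B^+_{\rm top}(-u)^tB^-_{\rm top}(u)=(u+Z_1)\cdots(u+Z_{2n}).\label{fac}
\end{equation}
Each site contributes a pair of matrices $Z$ and $-h^{-1}Zh$, with arbitrary $Z$ and arbitrary $h\in GL(m)$. The symbol of $\Q$ is the coefficient of $u^{2n-1}$ in $\B$. We must show that the coefficients of
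\begin{equation}
\det(z-\B(u)),\qquad \det(z-\Q_{[j]}),\quad j=1,\dots,m,\label{fun}
\end{equation}
have differentials of rank at least $nm^2$ at some point.

Let $\B_0(u)$ be upper bidiagonal, with $u^{2n-1}$ above the diagonal and with diagonal entries
\[
p_i(u)=(u+z_i)(u-z_{i+1})(u^{2n-2}-c_i),\qquad z_{m+1}=z_1.
\]
Choose the $z_i$ so that the numbers $\pm z_i$ are distinct and the numbers $y_i=z_i-z_{i+1}$ are distinct. Then choose $c_1,c_2,\dots$ in turn so that:
\begin{itemize}
\item all $2nm$ roots of the $p_i$ are distinct;
\item the values $p_i(0)$ are distinct;
\item no three of the $p_i$ take the same value at any point.
\end{itemize}
Each step excludes only finitely many values. Note that $p_i-p_j$ has degree $2n-1$ for $i\ne j$.

First regard (\ref{fun}) as functions on all monic matrix polynomials of degree $2n$. Consider lower triangular variations of $\B_0$, with entries $\eta_{ji}(u)$, $i\le j$, of degree less than $2n$. They form a space of dimension $nm(m+1)$. Suppose that such a variation is annihilated by all the differentials. Let $\eta^\circ_{ji}$ be the coefficient of $u^{2n-1}$ in $\eta_{ji}$. The variation of $\log\det(z-\Q_{[j]})-\log\det(z-\Q_{[j-1]})$ gives
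\[
\sum_{i\le j}\frac{\eta^\circ_{ji}}{(z-y_i)\cdots(z-y_j)}=0.
\]
The terms have different orders at infinity, so $\deg\eta_{ji}\le2n-2$. The variation of $\log\det(z-\B)$ gives
\[
\sum_{i\le j}\frac{\eta_{ji}(u)\,u^{(2n-1)(j-i)}}{(z-p_i)\cdots(z-p_j)}=0.
\]
Suppose that $[i,j]$ is a maximal interval with $\eta_{ji}\ne0$, and take the residue at $z=p_i$. If $i=j$, the residue is $\eta_{ii}$, a contradiction. If $i<j$, only the term $[i,j]$ has $p_i-p_j$ in its denominator. This polynomial is coprime to $u$ and to all other $p_i-p_l$, so it divides $\eta_{ji}$. This contradicts the degree bound. Hence the rank at $\B_0$ is at least $nm(m+1)$.

It remains to pass to the products (\ref{fac}). At a root of $p_i$ the kernel of $\B_0$ is spanned by a vector whose last non-zero coordinate is the $i$-th. So a choice of one root of each $p_i$ determines a triangular right divisor $u+Z$ of $\B_0$. Repeating this, we factorize $\B_0$ into $2n$ linear factors. By the form of the $p_i$, the roots can be distributed so that the two factors of each site have opposite spectra.

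At this point the multiplication map $(Z_1,\dots,Z_{2n})\mapsto\B$ is a local isomorphism. Indeed, write $\B=\B'(u+Z_{2n})$ and suppose that $\delta\B=0$. If $Z_{2n}e=ze$, then $\B'(-z)\,\delta Z_{2n}\,e=0$, and $\B'(-z)$ is invertible. So $\delta Z_{2n}=0$, and we continue by induction.

Near this point, the tuples with opposite spectra in each pair form a submanifold of codimension $nm$. All of them come from the phase space, since their spectra are simple. On this submanifold the rank is at least $nm(m+1)-nm=nm^2$. Proposition 4 is proved.

\section{Conclusions}

Dynamical boundary matrices for the Toda lattices obey a dynamical reflection equation with nilpotent shifts. When the block $b$ is invertible, all of them are given by (\ref{gen}), in every rank and for every length of the lattice. For the $2\times2$ one-site problem of \cite{ts} the list is complete without any restriction. The higher rank solutions give the completely integrable lattices (\ref{H}).

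We have not classified the solutions with $\det b\equiv0$ when $m>1$ or $n>1$. Integrability is proved in the algebraic sense and for a $GL(m)$-invariant pair of boundaries. Self-adjointness and the spectrum of (\ref{H}) are not considered.

\end{document}
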